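\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\pto}{\xrightarrow{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Test-Data Piling for Arbitrary Heterogeneous Covariances and All Sample Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Ahn and Jung showed that test data from two classes pile on two points along a suitable direction, when the covariances are spiked, the mean difference is strong, the sample size is fixed and the dimension diverges. We determine how tightly test data can be piled for arbitrary means and covariances, in every dimension and for every sample size. Up to constant factors in the risk and the sample size, the answer is an explicit index. A tuning-free rule attains it under second moments and an anti-concentration condition. For Gaussian classes no linear rule does better, even if it knows both distributions up to a rigid motion. A necessary and sufficient condition for piling from bounded samples follows. A constant loss in sample size is unavoidable: for Gaussian classes, the price of not knowing the parameters is asymptotically exactly a factor of two. In the spiked model, we find the exact sample sizes at which test-data piling becomes possible. With one more observation per class, a class-weighted negative ridge yields the second maximal data piling direction of the whole sample, without data splitting.
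\end{abstract}

\section{Introduction}

When the dimension $p$ exceeds the sample size $n$, a linear classifier can send all training observations of each class to a single point \cite{AM}. Chang, Ahn and Jung \cite{CAJ} discovered that independent test data can pile as well, in the High-Dimension Low-Sample-Size (HDLSS) regime where $p\to\infty$ and $n$ is fixed. Kim, Ahn and Jung \cite{KAJ} extended this to classes with different covariances. We recall their notion. Let $Y_k,Y_k'$ be independent test observations from class $k\in\{1,2\}$. Let $\Sc$ be the \emph{sample space}, the span of all differences of training observations.

\begin{definition}[Second Data Piling \cite{CAJ,KAJ}]\label{def:sdp}
A sequence of unit vectors $w\in\Sc$ is a \emph{second data piling direction} if $p^{-1/2}w^\top(Y_k-Y_k')\pto0$ for $k=1,2$. Its \emph{gap} is the probability limit of $p^{-1/2}|w^\top(Y_1-Y_2)|$. Such a direction with the largest gap is a \emph{second maximal data piling} (SMDP) direction.
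\end{definition}

The main theorem of \cite[Theorem 3.1]{KAJ} places the projected test data near two parallel affine subspaces. A second data piling direction with positive gap therefore exists, and it is estimated there by splitting the sample. The model is specific. Each covariance has finitely many spikes and a bounded tail, the principal component scores are $\rho$-mixing, and the mean difference has a component of order $\sqrt p$ outside the spikes. There is no rate and no converse.

To go beyond this model we need a scale-free measure of piling. Let class $k$ have mean $\mu_k$ and covariance $\Sigma_k$. Put $\mu=\mu_1-\mu_2$, $\Sigma=\Sigma_1+\Sigma_2$, $y_1=1$ and $y_2=-1$.

\begin{definition}[Piling Ratio and Piling Risk]
For a vector $w$ and an affine function $f$, let
\[
R(w)=\frac{(w^\top\mu)_+^2}{w^\top\Sigma w},\qquad L(f)=\sum_{k=1}^2\E\{f(Y_k)-y_k\}^2,
\]
with $R(0)=0$. The expectation is over the test data only. Put $R^*=\max_{w\in\Sc}R(w)$.
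\end{definition}

Up to a constant, $R$ is the population version of the statistic DegSDP in \cite[Section 6]{KAJ}. The risk $L$ also asks that the two piles be correctly located. It bounds the sum of the two error probabilities of the classifier $\operatorname{sign}f$. If $f$ has gradient $w$, then
\begin{equation}\label{eq:LR}
L(f)\ge w^\top\Sigma w+\tfrac12(2-w^\top\mu)^2\ge\frac{4}{2+R(w)},
\end{equation}
with equality for the best intercept and nonnegative rescaling. The smallest risk with gradient in $\Sc$ is thus $L^*=4/(2+R^*)$.

\subsection{Main Contributions}

We introduce an index $\Delta_j$, an explicit function of $(\mu,\Sigma_1,\Sigma_2)$ given in \eqref{eq:Delta}. For comparable class sizes, the optimal piling risk is $1/(1+\Delta_n)$, up to constant factors in the risk and in $n$ (Theorem~\ref{thm:main}). No structure is imposed on the means or covariances, and $p$ and $n$ are unrestricted. The lower bound holds at every pair of Gaussian classes with nonsingular covariances. Piling from a bounded sample is possible if and only if $\Delta_j\to\infty$ for some fixed $j$, and this equivalence does not need Gaussianity (Corollary~\ref{cor:iff}).

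One would like a single rule that matches every parameter-specific rule at the same sample size. We prove that none exists, and we find the exact loss for Gaussian classes. To match all rules that use $l$ observations per class, $(2+\epsilon)l$ per class suffice and $2l-4$ do not (Theorems~\ref{thm:two} and~\ref{thm:twolower}).

We then return to the spiked model, under weaker assumptions than those of \cite{KAJ}. We give the exact sample sizes at which a positive gap is possible. We also construct the SMDP direction of the whole sample, for equal or unequal tail eigenvalues (Theorem~\ref{thm:smdp}).

\subsection{Related Works}

Besides \cite{CAJ,KAJ}, test-data piling has been studied for several classes with a common spiked covariance \cite{KCAJ}. Aoshima and Yata \cite{AY} and Nakayama \cite{Nak} obtain consistent classifiers by removing estimated spikes, with growing sample sizes. Bing and Wegkamp \cite{BW} prove minimax rates in latent factor models with a common covariance. For mixtures with a general common covariance, Minsker, Ndaoud and Shen \cite{MNS} give minimax bounds in terms of $\|\mu\|$, and Tsigler et al.\ \cite{TCFB} analyze ridge classifiers, including negative ridges. Example~\ref{ex:hetero} below shows that the heterogeneous problem does not reduce to one with a common covariance.

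Our proofs borrow several ideas. Data splitting and negative ridges for test-data piling come from \cite{KAJ} and \cite{CAJ}. The lower bound on $R^*$ uses the small-ball method \cite{Men,KM}. Averaged tail sums of eigenvalues govern random sections of ellipsoids \cite{HKNPU}, and similar head--tail and leave-one-out arguments are used for benign overfitting \cite{BLLT}. The reduction of arbitrary rules to the sample space is an invariance argument of Hunt--Stein type.

\subsection{Organization}

Section~\ref{sec:model} gives the model and the index. Section~\ref{sec:piling} contains examples and the main theorem. Section~\ref{sec:est} determines the loss in sample size, and Section~\ref{sec:smdp} treats the spiked model. All proofs are in Appendix~\ref{app}.

\section{General Heterogeneous Covariance Models}\label{sec:model}

The training data are independent observations $X_{ki}\in\R^p$, $1\le i\le n_k$, from class $k$. Put $n=n_1+n_2$ and $n_0=\min(n_1,n_2)$. Let $\bar X_k$ be the class sample mean, $d=\bar X_1-\bar X_2$, and $S_k=\sum_i(X_{ki}-\bar X_k)(X_{ki}-\bar X_k)^\top$. Eigenvalues $\lambda_i(\cdot)$ and singular values $\sigma_i(\cdot)$ are in decreasing order, and are zero beyond the size of the matrix. For affine $f$, write $\|f\|_k^2=\E f(Y_k)^2$.

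\begin{assumption}\label{as:1}
Both covariances are finite and positive definite. For a function $\psi$ with $\psi(\epsilon)\to0$ as $\epsilon\to0$, every nonzero affine $f$ satisfies
\[
\PP\{|f(Y_k)|\le\epsilon\|f\|_k\}\le\psi(\epsilon),\qquad \epsilon>0,\ k=1,2.
\]
\end{assumption}

This prevents a covariance from being carried by rare events that the sample never sees. Suppose that all standardized one-dimensional marginals have densities bounded by $K$. Then one can take $\psi(\epsilon)=\max(2K,4)\epsilon^{2/3}$: use the density bound if the standard deviation of $f(Y_k)$ exceeds $\epsilon^{1/3}\|f\|_k$, and Chebyshev's inequality otherwise. Gaussian laws, log-concave laws and multivariate $t$ laws with finite variance are therefore covered. No mixing condition or higher moment is needed.

For $1\le j\le p$, define the \emph{piling index} $\Delta_j$ by
\begin{equation}\label{eq:Delta}
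\begin{gathered}
r_k(j)=\frac1j\sum_{i\ge j}\lambda_i(\Sigma\Sigma_k),\qquad
T_j=\frac{\Sigma_1}{r_1(j)}+\frac{\Sigma_2}{r_2(j)}+\frac{\mu\mu^\top}{r_1(j)+r_2(j)},\\
\Delta_j=\mu^\top(\Sigma+T_j^{-1})^{-1}\mu .
\end{gathered}
\end{equation}
For $j>p$, put $\Delta_j=\mu^\top\Sigma^{-1}\mu$. The index is nondecreasing in $j$. The matrix $T_j^{-1}$ penalizes directions that are hard to build from about $j$ observations of each class.

A \emph{linear rule} is a measurable map from the training data to affine functions. Its gradient need not lie in $\Sc$. A \emph{rigid motion} is a map $x\mapsto O(x+b)$, with $O$ orthogonal, applied to both classes. It leaves $\Delta_j$ and Assumption~\ref{as:1} unchanged. When a rule is evaluated over rigid motions, it may depend on the two unmoved distributions, but not on the motion.

\section{Data Piling of Test Data under Arbitrary Covariances}\label{sec:piling}

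\subsection{Illustration of the Piling Index}

\begin{example}[Spiked covariances]\label{ex:spike}
Take the covariances of \cite{KAJ} with spikes of order $p$, and let $\|\mu\|^2=O(p)$. The spikes of the two classes span an $m$-dimensional space. Let $\mu_\perp$ be the component of $\mu$ orthogonal to it. For $2m<j\le p$ we have $r_k(j)=O(p/j)$. Also $\mu_\perp\mu_\perp^\top\preceq C(\Sigma+\mu\mu^\top)$, so $\mu_\perp^\top T_j^{-1}\mu_\perp=O(p/j)$. The Cauchy--Schwarz inequality gives
\[
\Delta_j\ge\frac{c\,\|\mu_\perp\|^4}{\|\mu_\perp\|^2+p/j}.
\]
In \cite{KAJ}, $\|\mu_\perp\|^2\asymp p$, so $\Delta_j\ge cp$. The index already diverges when $\|\mu_\perp\|^2\gg1+\sqrt{p/j}$.
\end{example}

\begin{example}[Polynomial decay]
Let both covariances lie between two positive constant multiples of $p\diag(1,2^{-2},\dots,p^{-2})$, and let $\mu=(0,\dots,0,\sqrt p)^\top$. For $j\le p/2$ we get $r_k(j)\asymp p^2j^{-4}$ and $\Delta_j\asymp\min(j^4,p^2)$. The index is bounded for each fixed $j$, although $\mu^\top\Sigma^{-1}\mu\asymp p^2$.
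\end{example}

\begin{example}[Heterogeneity can help]\label{ex:hetero}
Let $u$ be a unit vector, $\mu=\delta u$ with $\delta\ge1$, $\Sigma_1=I$ and $\Sigma_2=p^{-2}I+p^{-1}uu^\top$. Then $r_2(2)\asymp p^{-1}$ and $\Delta_2\asymp\delta^2$. If both covariances are replaced by their average, the index becomes of order $\min(\delta^2,j\delta^4/p)$ for $j\le p/2$. The two models have the same $\mu$ and $\Sigma$. For fixed $j\ge2$, the first index diverges whenever $\delta\to\infty$, while the second needs $\delta\gg p^{1/4}$.
\end{example}

\subsection{Main Theorem}

Define a rule $\hat f$ as follows. Let $j=\lfloor n_0/12\rfloor$, and let $\Sc_0$ be the sample space of the first $3j$ observations of each class. Among affine functions with gradient in $\Sc_0$, let $\hat f$ minimize
\[
\hat L(f)=\sum_{k=1}^2\frac1{n_k-3j}\sum_{i>3j}\{f(X_{ki})-y_k\}^2 .
\]
The rule needs no spike count, no ridge parameter and no knowledge of $\psi$.

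\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:1} holds, and let $\eta\in(0,1)$. There are $c,C>0$, depending only on $\psi$ and $\eta$, such that the following hold for all $p,n_1,n_2$.
\begin{itemize}
\item[(i)] If $n_0\ge3$, then $R^*\ge c\,\Delta_{\lfloor n_0/3\rfloor}$ with probability at least $1-\eta$.
\item[(ii)] If $n_0\ge12$, then with probability at least $1-\eta$,
\[
L(\hat f)\le\frac{C}{1+\Delta_{\lfloor n_0/12\rfloor}} .
\]
\item[(iii)] If both classes are Gaussian, then $\E R^*\le4\Delta_{n+5}$. Moreover, for every linear rule $f$ there is a rigid motion under which, with probability at least $1/4$,
\[
L(f)\ge\frac{1}{3(1+\Delta_{n+5})}.
\]
\item[(iv)] Without Gaussianity, $R^*\le C_n\Delta_n$ with probability at least $1-\eta$, where $C_n$ depends only on $\psi$, $\eta$ and $n$.
\end{itemize}
\end{theorem}

Thus, if $j$ is the first index with $\Delta_j\ge x$, then $12j$ observations per class give risk $O(1/x)$. For Gaussian classes, fewer than $j-5$ observations in total cannot guarantee risk below $1/(3+3x)$. In the model of \cite{KAJ}, under Assumption~\ref{as:1}, Example~\ref{ex:spike} gives the rate $L(\hat f)=O_P(1/p)$ once $n_0\ge12(2m+1)$.

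\begin{corollary}\label{cor:iff}
For any sequence of pairs of distributions satisfying Assumption~\ref{as:1} with the same $\psi$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Delta_j\to\infty$ for some fixed $j$.
\item[(b)] $R^*\pto\infty$ for some fixed $n_1,n_2$.
\item[(c)] For some fixed $n_1,n_2$, some sequence of linear rules has $L\pto0$ uniformly over rigid motions.
\end{itemize}
For Gaussian classes, $L$ may be replaced in (c) by the sum of the two error probabilities.
\end{corollary}

\section{Estimation with the Optimal Sample Size}\label{sec:est}

The upper and lower bounds in Theorem~\ref{thm:main} refer to different sample sizes. We now determine how much of this difference is intrinsic, by comparing rules with each other directly.

Fix $1\le l_k\le n_k$ and put $l=l_1+l_2$. Consider the functions
\[
f(x)=\beta+\sum_{k,i}a_{ki}X_{ki}^\top x,\qquad \sum_{k,i}a_{ki}=0,\qquad a_{ki}=0\ \text{ for } i>l_k .
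\]
Their smallest risk is the value of $L^*$ for the first $(l_1,l_2)$ observations, which we denote by $L^*_{l_1,l_2}$. Evaluating $f$ at one of these observations gives a biased picture of its behavior on test data. We correct the bias with a separate negative ridge for each class. Let $\hat t_k=\lambda_{n_k-1}(S_k)$, and let $\tilde f$ minimize
\[
\tilde L(\beta,a)=\sum_{k=1}^2\frac1{n_k}\sum_{i=1}^{n_k}\{f(X_{ki})-\hat t_ka_{ki}-y_k\}^2 .
\]
Every observation enters this least squares criterion.

\begin{theorem}\label{thm:two}
Let both classes be Gaussian with positive definite covariances, and let $n_0\ge(1+\epsilon)(l_1+l_2)$ for some $\epsilon>0$. There are $c,C>0$, depending only on $\epsilon$, such that the following hold.
\begin{itemize}
\item[(i)] With probability at least $1-Ce^{-cn_0}$, we have $cL(f)\le\tilde L(\beta,a)\le CL(f)$ for all $(\beta,a)$, and $L(\tilde f)\le CL^*_{l_1,l_2}$.
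\item[(ii)] Suppose some linear rule based on $(l_1,l_2)$ observations has $L<x$ with probability at least $1-\eta$ under every rigid motion. Then $L(\tilde f)\le Cx$ with probability at least $1-2\eta-Ce^{-cn_0}$.
\end{itemize}
\end{theorem}

The condition on $n_0$ is asymptotically sharp, however large the other class is.

\begin{theorem}\label{thm:twolower}
Let $l_1,l_2\ge3$, $n_0\le l_1+l_2-4$ and $p=l_1+l_2-3$. There is $x_0>0$, depending only on $p$, with the following property. For every $\eta>0$ and every linear rule $f$ based on $(n_1,n_2)$ observations, there is a pair of Gaussian classes with positive definite covariances such that
\begin{itemize}
\item[(i)] some linear rule based on $(l_1,l_2)$ observations has $L<\eta$ with probability at least $1-\eta$ under every rigid motion;
\item[(ii)] $L(f)\ge x_0$ with probability at least $1/3$.
\end{itemize}
\end{theorem}

For $l_1=l_2$, the price of not knowing the parameters is therefore asymptotically a factor of two. The two theorems also explain why $n_0$ appears in the upper bound of Theorem~\ref{thm:main} and $n_1+n_2$ in the lower bound. We do not know whether the factor two is attainable under Assumption~\ref{as:1} alone.

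\section{Weighted Ridge Directions and Second Maximal Data Piling}\label{sec:smdp}

We return to Definition~\ref{def:sdp}, with $n_1,n_2$ fixed and $p\to\infty$. Assumption~\ref{as:1} is not used here.

\begin{assumption}\label{as:2}
An observation of class $k$ has the form $\mu_k+\sqrt p\,UB_k^{(p)}\zeta+e$, where:
\begin{itemize}
\item $U$ is $p\times m$ with orthonormal columns, and $B_k^{(p)}\to B_k\in\R^{m\times m_k}$, with $\rank B_k=m_k$ and $\rank[B_1,B_2]=m$;
\item the centered score vector $\zeta\in\R^{m_k}$ has a density and does not depend on $p$;
\item $\E e=0$, $\|\operatorname{Cov}(e)\|=o(p)$ and $\|e\|^2/p\pto\tau_k^2>0$.
\end{itemize}
In addition, $p^{-1/2}U^\top\mu$ converges and $p^{-1/2}\|(I-UU^\top)\mu\|\to\delta_0>0$.
\end{assumption}

The model of \cite{KAJ} satisfies this, with $\delta_0=\delta\sin\varphi$ in the notation used there. Weak spikes are absorbed into $e$. With unequal tails, no ridge parameter makes the projected ridge direction pile in general \cite[Proposition 5.5]{KAJ}. The remedy is to weight the two scatter matrices before applying the ridge.

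Let $H_k$ be an $n_k\times(n_k-1)$ matrix whose columns are an orthonormal basis of $\one^\perp$. Put
\[
V_k=[X_{k1},\dots,X_{kn_k}]H_k,\qquad V=[V_1,V_2],\qquad\Lambda(t)=\diag(t_1I_{n_1-1},t_2I_{n_2-1}).
\]
Let $(\hat\tau_1^2,\hat\tau_2^2)$ minimize, over $t\in[0,\infty)^2$, the Frobenius distance from $p^{-1}V^\top V-\Lambda(t)$ to the positive semidefinite matrices of rank at most $m$. Writing $[M]_m$ for the best approximation of $M$ of rank at most $m$, define
\begin{equation}\label{eq:what}
\hat w=\Big(I-\Big[\frac{S_1}{p\hat\tau_1^2}+\frac{S_2}{p\hat\tau_2^2}\Big]_m\Big)^{-1}d ,
\end{equation}
and set $\hat w=d$ if this is undefined. As in \cite{KAJ}, the number $m$ is an input. The numbers $m_1,m_2$ are not needed.

\begin{theorem}\label{thm:smdp}
Suppose Assumption~\ref{as:2} holds.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{eq:hall}
n_1\ge m-m_2+1,\qquad n_2\ge m-m_1+1,\qquad n_1+n_2\ge m+2,
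\end{equation}
then an SMDP direction exists and its gap is almost surely positive. Otherwise every second data piling direction has gap zero.
\item[(ii)] If \eqref{eq:hall} holds for $(n_1-1,n_2-1)$, then $\hat\tau_k^2\pto\tau_k^2$, and $\hat w/\|\hat w\|$ is an SMDP direction for the whole sample. Moreover,
\[
\frac1p\hat w^\top\Big(Y_k-\frac{\bar X_1+\bar X_2}2\Big)+\frac12\Big(\frac{\hat\tau_1^2}{n_1}-\frac{\hat\tau_2^2}{n_2}\Big)\pto\frac{y_k\delta_0^2}{2},
\]
so the sign of this statistic classifies perfectly in the limit.
\end{itemize}
\end{theorem}

A split in \cite[Section 4]{KAJ} holds out more than $m_k$ observations of class $k$, and its direction is maximal within the sample space of the remaining ones. When $m_1=m_2=m$, a positive gap then requires at least $3m+4$ observations, whereas \eqref{eq:what} requires $m+4$. Part (i) shows that (ii) is within one observation per class of the best possible. We do not claim that this extra observation is always necessary.

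\appendix
\section{Proofs of Main Results}\label{app}

Constants $c,C>0$ may change from line to line, and depend only on the quantities named in the statement being proved. We write $P_F$ for the orthogonal projection onto a subspace $F$.

\subsection{Preliminary Lemmas}

The first lemma is a small-ball estimate that is effective for every sample size.

\begin{lemma}\label{lem:sb}
Suppose Assumption~\ref{as:1} holds, and let $\gamma,\eta\in(0,1)$. There is $\epsilon=\epsilon(\psi,\gamma,\eta)>0$ with the following property. Let $x_1,\dots,x_N$ be independent observations of class $k$, and let $\mathcal H$ be a linear space of affine functions of dimension $q\le(1-\gamma)N$. With probability at least $1-\eta^N$, every $f\in\mathcal H$ satisfies $|f(x_i)|\ge\epsilon\|f\|_k$ for at least $\gamma N/2$ indices $i$.
\end{lemma}

\begin{proof}
Hyperplanes have probability zero. Hence, almost surely, any $q$ of the evaluations at the $x_i$ are linearly independent on $\mathcal H$.

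Suppose the conclusion fails for some $f$ with $\|f\|_k=1$. Then $I=\{i:|f(x_i)|<\epsilon\}$ has more than $q+\gamma N/2$ elements. The polytope $\{h\in\mathcal H:|h(x_i)|\le\epsilon,\ i\in I\}$ is compact and contains $f$. It therefore has a vertex $h$ with $\|h\|_k\ge1$. This vertex is determined by equations $h(x_i)=\pm\epsilon$ for $i$ in a set $I_0\subset I$ of size $q$.

There are at most $4^N$ choices of $I$, $I_0$ and the signs. For each choice, condition on $(x_i)_{i\in I_0}$, which fixes $h$. If $\|h\|_k\ge1$, the probability that $|h(x_i)|\le\epsilon$ on $I\setminus I_0$ is at most $\psi(\epsilon)^{\gamma N/2}$. Choose $\epsilon$ with $4\psi(\epsilon)^{\gamma/2}\le\eta$.
\end{proof}

\begin{lemma}\label{lem:refl}
For any linear rule with gradient $\hat w$ and any $x\ge0$, the infimum over rigid motions of $\PP\{R(\hat w)>x\}$ is at most $\frac12+\frac12\PP(R^*>x)$.
\end{lemma}

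\begin{proof}
Draw the $X_{ki}$ from the unmoved classes. Independently, draw a Haar orthogonal matrix $O$ and $b\sim N(0,M^2I)$. Apply the rule to the data $O(X_{ki}+b)$ and put $w=O^\top\hat w$. Then $\PP\{R(w)>x\}$, with $R$ computed for the unmoved classes, is an average of the probabilities in the statement.

Let $J=2P_\Sc-I$. The motion $(O',b')=(OJ,\ Jb+J\bar X_1-\bar X_1)$ produces the same observed data, and replaces $w$ by $Jw$. Given the $X_{ki}$, the total variation distance between the laws of $(O',b')$ and $(O,b)$ tends to zero as $M\to\infty$. Hence $\PP\{R(Jw)>x\}=\PP\{R(w)>x\}+o(1)$.

The set $\{R>x\}$ is convex. If it contains $w$ and $Jw$, it contains their average $P_\Sc w$, and then $R^*>x$. Thus $2\PP\{R(w)>x\}-1\le\PP(R^*>x)+o(1)$.
\end{proof}

Put $\theta=\Sigma^{-1/2}\mu$, $W=\Sigma^{1/2}\Sc$ and $\Gamma_k=\Sigma^{1/2}\Sigma_k\Sigma^{1/2}$. The matrices $\Gamma_k$ and $\Sigma\Sigma_k$ have the same eigenvalues.

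\begin{lemma}\label{lem:var}
We have $R^*=\|P_W\theta\|^2$. For $j\le p$ and $f_{g,\alpha}(x)=g^\top\Sigma^{1/2}x-\alpha$,
\[
\Delta_j=\min_{g,\alpha}\Big\{\|\theta-g\|^2+\sum_{k=1}^2\frac{\|f_{g,\alpha}\|_k^2}{r_k(j)}\Big\}.
\]
If the origin is chosen so that $r_2(j)\mu_1+r_1(j)\mu_2=0$, the minimum is attained with $\alpha=0$.
\end{lemma}

\begin{proof}
The first claim follows on substituting $v=\Sigma^{1/2}w$ in $R(w)$. For fixed $g$, the sum is minimized at $\alpha=g^\top\Sigma^{1/2}(r_2\mu_1+r_1\mu_2)/(r_1+r_2)$, where $r_k=r_k(j)$. Its minimum is $g^\top\tilde Tg$, with $\tilde T=\Sigma^{1/2}T_j\Sigma^{1/2}$. Finally,
$\min_g\{\|\theta-g\|^2+g^\top\tilde Tg\}=\theta^\top(I+\tilde T^{-1})^{-1}\theta=\Delta_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) Since $R^*$ increases with the sample, we may assume $n_1=n_2=N=3j$. If $j>p$, then $\Sc=\R^p$ almost surely and $R^*=\Delta_j$. Let $j\le p$ and write $r_k=r_k(j)$.

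Put $z=P_W\theta$ and $g=\theta-z$. Since $g\perp W$, there is $\alpha$ such that $f=f_{g,\alpha}$ vanishes at all training observations. By Lemma~\ref{lem:var}, it suffices to prove that, with probability at least $1-\eta$,
\begin{equation}\label{eq:goal}
\|f\|_k\le Cr_k^{1/2}\|z\|,\qquad k=1,2.
\end{equation}
Fix $k$, and let $Q$ project onto the eigenvectors of $\Gamma_k$ with index at least $2j-1$. The definition of $r_k$ gives $\|Q\Gamma_k\|\le r_k$ and $\tr(Q\Gamma_k)\le jr_k$. The function
\[
h(x)=f(x)+z^\top Q\Sigma^{1/2}(x-\mu_k)
\]
is a combination of the constant function, $\mu^\top x$, and at most $2j-2$ coordinates of $(I-Q)\Sigma^{1/2}x$. It thus lies in a nonrandom space of dimension at most $2j=2N/3$. Put $\xi_i=Q\Sigma^{1/2}(X_{ki}-\mu_k)$. Lemma~\ref{lem:sb} with $\gamma=1/3$ gives, with probability at least $1-\eta/4$,
\[
c\|h\|_k\le\frac1N\sum_i|h(X_{ki})|=\frac1N\sum_i|z^\top\xi_i|\le M\|z\|,
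\qquad M=\sup_{\|v\|\le1}\frac1N\sum_i|v^\top\xi_i| .
\]
By symmetrization and the contraction inequality \cite{LT}, with independent random signs $\varepsilon_i$,
\[
\E M\le r_k^{1/2}+2\,\E\Big\|\frac1N\sum_i\varepsilon_i\xi_i\Big\|\le r_k^{1/2}+2(jr_k/N)^{1/2}\le3r_k^{1/2}.
\]
Markov's inequality and $\|f\|_k\le\|h\|_k+r_k^{1/2}\|z\|$ now give \eqref{eq:goal}.

(ii) Condition on the first $3j$ observations of each class. The affine functions with gradient in $\Sc_0$ form a space $\mathcal H$ of dimension at most $6j$, which contains the constants. At least $9j$ observations of each class remain. Apply Lemma~\ref{lem:sb} to the functions $f-y_k$. It gives $\hat L(f)\ge cL(f)$ for all $f\in\mathcal H$, with probability at least $1-\eta/3$.

Let $f^*$ minimize $L$ over $\mathcal H$. By Markov's inequality, $\hat L(f^*)\le3L(f^*)/\eta$ with probability at least $1-\eta/3$. On these events, $L(\hat f)\le C\hat L(\hat f)\le C\hat L(f^*)\le CL(f^*)$. By (i) and \eqref{eq:LR}, $L(f^*)\le4/(2+c\Delta_j)$ with probability at least $1-\eta/3$.

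(iii) Put $j=n+5$. If $j>p$, the bound on $\E R^*$ follows from $R^*\le\|\theta\|^2$. Otherwise, choose the origin and a minimizer $(g,0)$ as in Lemma~\ref{lem:var}. Both class means are then multiples of $\mu$.

List the vectors $\Sigma^{1/2}X_{ki}$ as $\xi_1,\dots,\xi_n$. Let $W'\supset W$ be their linear span and $G$ their Gram matrix. Put $\phi_i=g^\top\xi_i$. Then
\begin{equation}\label{eq:split}
\sqrt{R^*}\le\|\theta-g\|+\|P_{W'}g\|,\qquad\|P_{W'}g\|^2=\phi^\top G^{-1}\phi .
\end{equation}
Let $Q$ project onto $\{\Sigma^{1/2}\mu,\Gamma_1g,\Gamma_2g\}^\perp$. The vectors $Q\xi_i$ are independent centered Gaussians, and are jointly independent of $\phi$. Their Gram matrix $G_0$ is almost surely invertible and satisfies $G_0\preceq G$.

We have $1/(G_0^{-1})_{ii}=\|Q_i\xi_i\|^2$, where $Q_i$ projects onto the orthogonal complement of the other $Q\xi_{i'}$ within the range of $Q$. Its corank is at most $n+2$. Suppose $\xi_i$ belongs to class $k$, and condition on the other observations. By interlacing, $\|Q_i\xi_i\|^2$ is a sum of independent $\chi^2_1$ variables with weights at least $\lambda_{n+2+s}(\Gamma_k)$, $s\ge1$. Group these in triples. Convexity of $1/x$ and $\E(1/\chi_3^2)=1$ give
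\[
\E(G_0^{-1})_{ii}\le\Big\{\sum_{s\ge1}\lambda_{n+2+3s}(\Gamma_k)\Big\}^{-1}\le\frac{3}{jr_k(j)} .
\]
The off-diagonal entries of $G_0^{-1}$ have mean zero, by the sign symmetry of each $Q\xi_i$. Since $n_k\le j$,
\[
\E\|P_{W'}g\|^2\le\sum_i\E\phi_i^2\;\E(G_0^{-1})_{ii}\le3\sum_k\frac{\|f_{g,0}\|_k^2}{r_k(j)} .
\]
Now \eqref{eq:split} and $(x+y)^2\le4x^2+\frac43y^2$ give $\E R^*\le4\Delta_j$.

It follows that $\PP(R^*>12\Delta_j)\le1/3$. By Lemma~\ref{lem:refl}, under some rigid motion the gradient of $f$ has $R\le12\Delta_j$ with probability at least $1/4$. Apply \eqref{eq:LR}.

(iv) We first extend Assumption~\ref{as:1} to a vector-valued affine map $F$ with $\E\|F(Y_k)\|^2=1$. Let $\omega$ be an independent standard Gaussian vector. Then $\|\omega^\top F\|_k^2$ is a convex combination of $\chi^2_1$ variables. By convexity its moment of order $-1/4$ is bounded by an absolute constant, so $\PP(\|\omega^\top F\|_k\le\epsilon)\le C\epsilon^{1/2}$. Also $\PP\{|\omega^\top F(Y_k)|>\|F(Y_k)\|/\epsilon\}\le\epsilon^2$. Therefore
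\begin{equation}\label{eq:vsb}
\PP\{\|F(Y_k)\|\le\epsilon^3\}\le C\epsilon^{1/2}+\epsilon^2+\psi(\epsilon).
\end{equation}
We may assume $n\le p$, and we use \eqref{eq:split} with $j=n$. Let $d_i$ be the distance from $\xi_i$ to the span of the other $\xi_{i'}$. Expanding in the dual basis gives $\|P_{W'}g\|\le\sum_i|\phi_i|/d_i$. If $\xi_i$ is in class $k$, the conditional mean of $d_i^2$ given the other observations is at least $\sum_{s\ge n}\lambda_s(\Gamma_k)=nr_k(n)$. By \eqref{eq:vsb} and Markov's inequality, $|\phi_i|/d_i\le C_n\|f_{g,0}\|_k/r_k(n)^{1/2}$ for all $i$, with probability at least $1-\eta$. Lemma~\ref{lem:var} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iff}}

\begin{proof}
Theorem~\ref{thm:main}(ii) gives (a)$\Rightarrow$(c). Inequality \eqref{eq:LR} and Lemma~\ref{lem:refl} give (c)$\Rightarrow$(b). Theorem~\ref{thm:main}(iv) gives (b)$\Rightarrow$(a).

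For Gaussian classes, suppose both error probabilities of $\operatorname{sign}f$ are at most $\Phi(-M)$, where $M>0$ and $\Phi$ is the standard normal distribution function. Then the gradient $w$ is nonzero and $y_kf(\mu_k)\ge M(w^\top\Sigma_kw)^{1/2}$. Adding these inequalities gives $R(w)\ge M^2$. Thus vanishing errors also imply (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

We use two standard facts about a matrix $Z$ with independent $N(0,1)$ entries.
\begin{itemize}
\item[(G1)] If $Z$ is $q'\times q$, then with probability at least $1-2e^{-x^2/2}$, every unit vector $a$ satisfies $\big|\|Za\|-\sqrt{q'}\big|\le\sqrt q+x$ \cite{DS}.
\item[(G2)] If $Z$ has at most $N$ columns and $D\succeq0$, then with probability at least $1-2e^{-N}$,
\[
\|Z^\top DZ-(\tr D)I\|\le C(\sqrt N\|D\|_F+N\|D\|).
\]
This is Bernstein's inequality for $\|D^{1/2}Za\|^2$, combined with a $1/4$-net of the sphere of size at most $9^N$; see \cite[Sections 2.8 and 4.4]{Ver}.
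\end{itemize}

\begin{proof}
Part (ii) follows from (i), because \eqref{eq:LR} and Lemma~\ref{lem:refl} give $\PP(L^*_{l_1,l_2}<x)\ge1-2\eta$. In (i), the bound on $L(\tilde f)$ follows from the comparison of $\tilde L$ with $L$. By symmetry, it suffices to compare their class~1 terms.

Condition on class 2. Write $N=n_1$, $A=\Sigma_1$, $\lambda_i=\lambda_i(A)$ and $X_{1i}=\mu_1+A^{1/2}z_i$. Split $Z=[z_1,\dots,z_N]$ as $[Z_0,Z_1]$, where $Z_0$ has $l_1$ columns. From now on, $a\in\R^{l_1}$ denotes the class 1 coefficients, padded with zeros when needed. Let $w$ be the gradient of $f$, and put $g=A^{1/2}w$ and $\alpha=f(\mu_1)-1$. Since the coefficients of both classes together sum to zero,
\[
g=AZ_0a+v,\qquad v\in B:=A^{1/2}\operatorname{span}\{X_{2i}-\mu_1:i\le l_2\}.
\]
The class 1 terms of $L$ and $\tilde L$ are $\alpha^2+\|g\|^2$ and $N^{-1}\|e(\hat t_1)\|^2$, where
\[
e(t)=\alpha\one+Z^\top g-ta .
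\]
We compare them uniformly over $(\alpha,a,v)\in\R\times\R^{l_1}\times B$. Each of the boundedly many events below has probability at least $1-Ce^{-cN}$. Put $s=\lfloor(N-l)/4\rfloor$. By enlarging $C$, we may assume that $N$ is large, so that $s\ge\max(3,cN)$.

\emph{Step 1: the tail scale.} Let $Q$ project onto the eigenvectors of $A$ with index at least $N-1$. Put
\[
\tau=\sum_{i\ge N-1}\lambda_i,\qquad\rho^2=\lambda_{N-1}^2+\frac1N\sum_{i\ge N-1}\lambda_i^2 .
\]
Applying (G2) to $QA$ and $QA^2$ gives the first two bounds in
\begin{equation}\label{eq:tail}
\|Z^\top QAZ-\tau I\|\le CN\rho,\qquad\|QAZ\|\le C\sqrt N\rho,\qquad|\hat t_1-\tau|\le CN\rho .
\end{equation}
For the third, note that $\hat t_1$ is the smallest eigenvalue of the compression of $Z^\top AZ$ to $\one^\perp$. The compression of $Z^\top(I-Q)AZ$ is positive semidefinite. It is also singular, since its rank is at most $N-2$. Weyl's inequality now applies.

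We also claim that
\begin{equation}\label{eq:coef}
\|g\|\ge c\sqrt N\rho\|a\| .
\end{equation}
This is trivial if $\lambda_{N-1}=0$. Otherwise, use $\|g\|\ge\|(I-P_B)AZ_0a\|$. By interlacing, $A(I-P_B)A\succeq D$ for a matrix $D$ with eigenvalues $\min(\lambda_{i+l_2},\lambda_{N-1})^2$. At least $N-1-l_2\ge l_1+s$ of them equal $\lambda_{N-1}^2$, and $\tr D\ge\sum_{i\ge N-1}\lambda_i^2$. By (G1), and by (G2) with $\|D\|_F^2\le\|D\|\tr D$,
\[
Z_0^\top DZ_0\succeq cN\lambda_{N-1}^2I,\qquad Z_0^\top DZ_0\succeq\big(\tfrac12\tr D-CN\lambda_{N-1}^2\big)I .
\]
A suitable convex combination of these bounds proves \eqref{eq:coef}.

\emph{Step 2: the upper bound.} Write
\[
e(\hat t_1)=\alpha\one+Z^\top(I-Q)g+(Z^\top QAZ-\hat t_1I)a+Z^\top Qv .
\]
The range of $I-Q$ and the space $QB$ are fixed and have dimension at most $N$. By (G1), $Z^\top$ has norm at most $C\sqrt N$ on each. Also $\|Qv\|\le\|g\|+\|QAZa\|$. Hence \eqref{eq:tail} and \eqref{eq:coef} give $\|e(\hat t_1)\|\le C\sqrt N(|\alpha|+\|g\|)$.

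\emph{Step 3: a resolvent estimate.} Fix a nonrandom $t\ne0$. The matrix $Z_0^\top AZ_0-tI$ is almost surely invertible, because its determinant is a nonzero polynomial in $Z_0$. Put $K=AZ_0(Z_0^\top AZ_0-tI)^{-1}$. We claim, with constants independent of $t$, that
\begin{equation}\label{eq:res}
\sigma_{2s+1}(K)\le C/\sqrt N .
\end{equation}
We may assume $l_1>2s$. Choose $a\ne0$ with $a_2=\dots=a_s=0$ such that $x=(Z_0^\top AZ_0-tI)a$ vanishes outside its first $s$ coordinates. These are $l_1-s$ homogeneous equations in $l_1-s+1$ unknowns, and they do not involve $z_2,\dots,z_s$. We can therefore choose $a$ so that $Kx=AZ_0a$ is independent of $z_2,\dots,z_s$. Now $x\ne0$ and $x_i=z_i^\top Kx$ for $2\le i\le s$, so $\|x\|\ge c\sqrt s\|Kx\|$. Thus the matrix formed by the first $s$ columns of $K$ has $\sigma_s\le C/\sqrt N$.

Replacing $Z_0$ by $Z_0O$, with $O$ orthogonal, replaces $K$ by $KO$. Hence we also have $\sigma_s(K\Omega)\le C/\sqrt N$, where $\Omega=G(G^\top G)^{-1/2}$ and $G$ is an independent $l_1\times s$ standard Gaussian matrix. Let $\Xi$ contain the leading $2s$ right singular vectors of $K$. Then $\Xi^\top G$ is a $2s\times s$ standard Gaussian matrix, and (G1) gives
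\[
\sigma_s(K\Omega)\ge\sigma_{2s}(K)\,\frac{\sigma_s(\Xi^\top G)}{\|G\|}\ge c\,\sigma_{2s}(K).
\]
This proves \eqref{eq:res}.

\emph{Step 4: the lower bound for fixed $t$.} Let $x$ now denote the first $l_1$ coordinates of $e(t)$, and let $x'=\alpha\one+Z_1^\top g$ denote the others. Then
\[
g=Kx-\alpha K\one+(I-KZ_0^\top)v .
\]
By \eqref{eq:res}, $K=K'+K''$ with $\rank K'\le2s$ and $\|K''\|\le C/\sqrt N$. The vector $g'=g-K''x$ lies in a space of dimension at most $l_2+2s+1$ that is determined by $Z_0$.

Condition on $Z_0$. The matrix $Z_1$ has at least $l_2+4s$ columns. Lemma~\ref{lem:sb} therefore applies to the functions $z\mapsto\alpha+z^\top g'$ under the standard Gaussian law, with $\gamma\ge c$. Also $\|Z_1^\top K''\|\le C$, by (G1) on the range of $K''$. We obtain
\[
c\sqrt N(|\alpha|+\|g'\|)\le\|\alpha\one+Z_1^\top g'\|\le\|x'\|+C\|x\| .
\]
Since $\sqrt N\|g-g'\|\le C\|x\|$, it follows that
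\begin{equation}\label{eq:low}
\|e(t)\|\ge c\sqrt N(|\alpha|+\|g\|)\quad\text{for all }(\alpha,a,v).
\end{equation}
If \eqref{eq:low} holds for infinitely many terms of a sequence $t_i\to0$, it holds at $t=0$. The same probability bound therefore applies at $t=0$.

\emph{Step 5: the random ridge.} If $\rho=0$, then $\hat t_1=0$ and we are done. Otherwise, \eqref{eq:coef} gives $\|e(t)-e(t')\|\le C|t-t'|\,\|g\|/(\sqrt N\rho)$. By \eqref{eq:tail}, $\hat t_1$ lies in a nonrandom interval of length $CN\rho$. Cover this interval by a grid whose mesh is a sufficiently small constant times $N\rho$. The grid has boundedly many points. Applying \eqref{eq:low} at each of them gives \eqref{eq:low} at $\hat t_1$, with $c$ halved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twolower}}

\begin{proof}
By symmetry, assume $n_1\le p-1$. For a unit vector $u$ and $h\in(0,1)$, take
\[
\mu_1=u,\qquad\Sigma_1=I-(1-h)uu^\top,\qquad\mu_2=0,\qquad\Sigma_2=\diag(h,h^2,\dots,h^p).
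\]
We let $h\to0$, generating the data for all $h$ from the same standard Gaussian vectors.

\emph{A rule tailored to $u$.} Use $(l_1,l_2)$ observations and put $q=l_2-1\le p$. Let $\Pi$ extract the first $q$ coordinates, and assume $\Pi u\neq0$. Let $\hat v_1,\dots,\hat v_q$ be the leading eigenvectors of $S_2$. Choose a unit vector $w$ with $w^\top d\ge0$ that minimizes
\[
w^\top S_1w+\sum_{i\le q}\big(|w^\top\hat v_i|-|u_i|\big)^2 ,
\]
and output $x\mapsto2w^\top(x-\bar X_2)-1$. The numbers $|u_i|$ are constants built into the rule. The set of possible outputs is equivariant under rigid motions, so it suffices to treat every minimizer in the unmoved model.

Let $e_i$ be the coordinate vectors. For $i\le q$, the $i$th exterior power of $S_2$, divided by $h^{1+\dots+i}$, converges almost surely to a positive multiple of the projection onto $e_1\wedge\dots\wedge e_i$. Hence $\hat v_i\to e_i$ up to sign. The criterion therefore converges uniformly on the sphere. Its limit vanishes exactly when $w$ lies in the kernel $F$ of $\lim S_1$ and $|w_i|=|u_i|$ for all $i\le q$.

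The space $F$ has dimension $p-l_1+1=q-1$. It is distributed as the span of $u$ and $q-2$ independent standard Gaussian vectors. Almost surely, $\Pi$ is injective on $F$, and $\Pi F$ contains no coordinatewise sign change of $\Pi u$ other than $\pm\Pi u$. The only zeros of the limit are thus $\pm u$. Since $u^\top d\to1$, we get $w\to u$, and the risk of the rule tends to zero almost surely.

\emph{A rule that does not know $u$.} Now draw $u$ uniformly from the sphere and use $(n_1,n_2)$ observations. Class 2 is independent of $u$ and of class 1. Let $F'$ be the linear span of the class 1 observations, and let $J=2P_{F'}-I$. The likelihood depends on $u$ only through the numbers $u^\top X_{1i}$. Hence $u$ and $Ju$ have the same conditional law given the data.

In the limit, $X_{1i}=u+z_i$, where the $n_1\le p-1$ vectors $z_i\in u^\perp$ are almost surely linearly independent. The span of these limits does not contain $u$. There is therefore $\vartheta=\vartheta(p)>0$ such that $\PP(\|u-Ju\|>2\vartheta)\ge0.8$ for all small $h$.

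Let $w$ be the normalized gradient of $f$, chosen arbitrarily if the gradient is zero. When $\|u-Ju\|>2\vartheta$, it cannot be within $\vartheta$ of both $u$ and $Ju$. Thus $\PP(\|w-u\|>\vartheta)\ge0.4$. Since $R(w)\le(w^\top u)_+^2/\{1-(w^\top u)^2\}$, inequality \eqref{eq:LR} gives $L(f)\ge x_0(p)>0$ on this event.

The set of $u$ satisfying (ii) therefore has measure at least $1/15$ for all small $h$. The measure of the set satisfying (i) tends to one. For small $h$, some $u$ satisfies both.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smdp}}

\begin{proof}
Let $\Uc_k$ be the range of $B_k$, so that $\Uc_1+\Uc_2=\R^m$. Write $\lim p^{-1/2}U^\top\mu=b_1-b_2$ with $b_k\in\Uc_k$. Attach to each observation of class $k$ the vector $z=b_k+B_k\zeta$, which has a density on $\Uc_k$. Form $\bar z_k$ and $Z=[Z_1,Z_2]$ from these vectors in the same way as $\bar X_k$ and $V$. Put
\[
\bar z=\bar z_1-\bar z_2,\qquad\Lambda=\Lambda(\tau_1^2,\tau_2^2),\qquad\kappa=\delta_0^2+\tau_1^2/n_1+\tau_2^2/n_2 .
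\]
By Chebyshev's inequality, the inner product of a noise vector $e$ with any independent vector of norm $O_P(\sqrt p)$ is $o_P(p)$. In particular, $U^\top e=o_P(\sqrt p)$. Every $w\in\Sc$ has the form $w=p^{-1/2}(bd+Vv)$. With $s=b\bar z+Zv$, we obtain, uniformly in $(b,v)$,
\begin{align}
\|w\|^2&=\|s\|^2+\kappa b^2+v^\top\Lambda v+o_P(1)\|(b,v)\|^2,\label{eq:norm}\\
\frac{w^\top}{\sqrt p}\Big(Y_k-\frac{\bar X_1+\bar X_2}2\Big)&=s^\top\Big(z_{Y_k}-\frac{\bar z_1+\bar z_2}2\Big)+\frac b2\Big(y_k\delta_0^2-\frac{\tau_1^2}{n_1}+\frac{\tau_2^2}{n_2}\Big)+o_P(1)\|(b,v)\|.\label{eq:proj}
\end{align}
For unit $w$, \eqref{eq:norm} gives $(b,v)=O_P(1)$. The vector $z_{Y_k}-z_{Y_k'}$ is independent of $s$ and has a density on $\Uc_k$. By \eqref{eq:proj}, $w$ is therefore a second data piling direction if and only if $s\pto0$. Its gap is then the limit of $\delta_0^2|b|$.

(i) We have $\rank Z\le\min(n_1-1+m_2,\ m_1+n_2-1,\ n-2)$. If \eqref{eq:hall} fails, then $\rank Z<m$. Given $Z$, the vector $\bar z$ has a density on $\R^m$, so it almost surely lies outside the range of $Z$. Then $s\pto0$ forces $b\pto0$.

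Suppose \eqref{eq:hall} holds. There is a basis of $\R^m$ with $m-m_2$ vectors in $\Uc_1$, $m-m_1$ vectors in $\Uc_2$, and the rest in $\Uc_1\cap\Uc_2$. By \eqref{eq:hall}, these can be placed among the columns of $Z_1$ and $Z_2$. Some $m\times m$ minor is thus a nonzero polynomial, and $\rank Z=m$ almost surely. Put $\tilde Z=Z\Lambda^{-1/2}$, and let $+$ denote the Moore--Penrose inverse. The vector
\[
v_0=-\Lambda^{-1/2}\tilde Z^+\bar z
\]
minimizes $v^\top\Lambda v$ subject to $Zv=-\bar z$. By \eqref{eq:norm}, every second data piling direction satisfies $b^2(\kappa+v_0^\top\Lambda v_0)\le1+o_P(1)$. Equality holds in the limit when $v/b\pto v_0$. Such directions are therefore SMDP directions, with gap $\delta_0^2(\kappa+v_0^\top\Lambda v_0)^{-1/2}>0$.

(ii) We first show that, almost surely, $t=0$ is the only $t\in\R^2$ for which $M=Z^\top Z-\Lambda(t)$ is positive semidefinite of rank at most $m$. By the rank argument in (i), $Z$ still has rank $m$ after any one column is deleted. Hence, for each $k$, $\ker Z$ contains a vector with a nonzero class $k$ block. Also $\dim\ker Z=n-2-m\ge2$.

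Suppose that some $t\ne0$ has the stated property. If $t_1,t_2\le0$, then $\ker M=\ker Z\cap\ker\Lambda(t)$ is a proper subspace of $\ker Z$. This contradicts $\rank M\le m$. By symmetry, we may thus assume $t_1>0$. Testing $M\succeq0$ on $\ker Z$ gives $t_2<0$, and the first diagonal block shows that $Z_1$ has full column rank. The Schur complement of the second diagonal block is $\Psi(Z_1,-1/t_2)-t_1I$, where
\[
\Psi(Z_1,h)=Z_1^\top(I+hZ_2Z_2^\top)^{-1}Z_1 .
\]
Since $\dim\ker M\ge2$, the matrix $\Psi(Z_1,h)$ has a multiple eigenvalue for some $h>0$.

This event has probability zero, by the non-crossing argument of von Neumann and Wigner. Fix $Z_2$, and let $Z_1$ range over matrices of full column rank with columns in $\Uc_1$. The derivative of $\Psi$ in the direction $Z_1A$ is $A^\top\Psi+\Psi A$. As $A$ varies this takes every symmetric value, because $\Psi\succ0$. Thus $\Psi$ is a submersion. Symmetric matrices with a multiple eigenvalue form a finite union of manifolds of codimension at least two, and so does their preimage in the space of $(Z_1,h)$. Projecting out the single coordinate $h$ leaves a null set of $Z_1$.

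By \eqref{eq:norm}, $p^{-1}V^\top V\pto Z^\top Z+\Lambda$ and $p^{-1}V^\top d\pto Z^\top\bar z$. The distance defining $\hat\tau_k^2$ therefore converges uniformly in $t$. Its limit is continuous and coercive on $[0,\infty)^2$, and we have just shown that its only zero is $(\tau_1^2,\tau_2^2)$. Hence $\hat\tau_k^2\pto\tau_k^2$.

Finally, put $\hat\Lambda=\Lambda(\hat\tau_1^2,\hat\tau_2^2)$ and $\tilde V=p^{-1/2}V\hat\Lambda^{-1/2}$. The weighted scatter matrix in \eqref{eq:what} is $\tilde V\tilde V^\top$. Let $(\ell_i,q_i)$ be the eigenpairs of $\tilde V^\top\tilde V$, which converges in probability to $\tilde Z^\top\tilde Z+I$. Since $\rank\tilde Z=m$,
\[
\sum_{i\le m}\frac{q_iq_i^\top}{\ell_i-1}\pto(\tilde Z^\top\tilde Z)^+ .
\]
With probability tending to one, therefore,
\[
\hat w=d-\tilde V\sum_{i\le m}\frac{q_iq_i^\top}{\ell_i-1}\tilde V^\top d=d+V\hat v,\qquad\hat v\pto v_0 .
\]
By the proof of (i), $\hat w/\|\hat w\|$ is an SMDP direction. The last assertion is \eqref{eq:proj} with $b=1$ and $v=\hat v$.
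\end{proof}

\end{document}
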